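\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\inv}{{}_{\operatorname{inv}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Pbf}{\mathbf P}
\newcommand{\Qbf}{\mathbf Q}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\gf}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Laplacians via commutators]{Laplacians on compact quantum groups via commutators modulo multiplication operators}
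\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Lee proved that an operator $L$ on a compact quantum group which is diagonal over the Peter--Weyl decomposition with real eigenvalues, commutes with the antipode and kills the unit is the Laplacian of a bicovariant $*$-calculus carrying a nondegenerate form. We give a short proof, in which $df$ is the commutator $[L,f]$ taken modulo multiplication operators. The involution is then minus the operator adjoint, and the form is nondegenerate by construction. We also give short proofs of the principal consequences for the $q$-deformation $K_q$: the classification of finite-dimensional calculi and their Laplacians, the classical limits, the discreteness of the spectrum, and the failure of the Markov property. In addition, we show that all $q$-deformed Laplacians are nonnegative, which answers a question of Lee.
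\end{abstract}

\maketitle

\section{Introduction}

On a compact Lie group with a bi-invariant metric, the exterior derivative and the metric determine the Laplacian $\square$ through
\[
\int \overline f\,\square g=\int\la df,dg\ra .
\]
The passage can be reversed. Up to a multiplication operator, the commutator $[\square,f]$ is the vector field $-2\operatorname{grad}f$. Thus the $1$-forms, the differential and the metric can all be read off from $\square$.

A compact quantum group (CQG) has no preferred first-order differential calculus (FODC) \cite{Wor}, and Laplacians have usually been defined after choosing one \cite{Hec,KMT}. Lee \cite{Lee} instead started from the operator. His main theorem \cite[Theorem~5.2.4]{Lee} gives three conditions under which an operator $L$ induces a bicovariant $*$-FODC and a nondegenerate, possibly indefinite, form such that
\[
h\big(f^*L(g)\big)=h\big(\la df,dg\ra\big).
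\]
His proof begins with a right ideal attached to $L$. It checks that this ideal is $\ad$-invariant and compatible with the involution, inserts it into Woronowicz's model calculus, defines the form on invariant elements, and finally rewrites $d$ in right-handed form to compute $\la df,dg\ra$.

We observe that the classical recipe works unchanged. If $A$ is the function algebra, we put
\[
df=[L,f]+A\ \in\ \End(A)/A .
\]
This calculus is bicovariant because $L$ commutes with translations, and it is a $*$-calculus because $L$ is symmetric. The form comes from evaluating operators, and the elements it fails to detect are exactly the multiplication operators, which we have divided out. Lee's ideal and his formula for the form each follow from a one-line computation. The whole proof is Section~\ref{sec:main}.

The force of the theorem lies in its application to the $q$-deformation $K_q$ of a compact semisimple Lie group $K$, so we reprove the principal results on $K_q$ as well.
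\begin{itemize}
\item Every finite-dimensional bicovariant ($*$-)FODC on $K_q$ is induced by a combination of quantum Casimir elements twisted by the center of $K$. These elements form a basis of the center of the dual Hopf algebra (Theorem~\ref{thm:Kq}).
\item The $q$-deformed Laplacians tend to classical Laplacians as $q\to1$, have discrete spectrum, and do not generate Markov semigroups (Theorem~\ref{thm:qL}).
\item Their differentials tend to the classical differential (Theorem~\ref{thm:limit}).
\end{itemize}
These proofs use only the textbook facts listed in Section~\ref{sub:Kq} and Lusztig's integral form. In contrast to \cite{Lee}, they do not quote the classification of Baumann and Schmitt or Joseph's description of the dual Hopf algebra. They also need no explicit bimodule computations, no coproduct formula for Casimir elements, and no limits of quantum root vectors. A convexity argument moreover settles \cite[Question~9.4.2]{Lee}: the eigenvalues of every $q$-deformed Laplacian are nonnegative. No result of \cite{Lee} is used in any proof.

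Several of the ideas have earlier sources. Majid \cite{Maj} attached calculi to central elements, and Schm\"udgen \cite{Sch} represented covariant calculi by commutators, in particular commutators with central elements. The form \eqref{eq:beta} is the one underlying Sauvageot's tangent bimodule \cite{Sau}; see \cite{CFK} for Markov generators on CQGs. What we add is the passage to $\End(A)/A$, which identifies the null space of that form with no positivity assumption. The calculi on $K_q$ go back to Jur\v co \cite{Jur} and were classified in \cite{HS,BS}. Section~\ref{sub:ideals} is a compressed version of the strategy of Baumann and Schmitt \cite{BS}. It uses Majid's transmutation, and its square-root step is adapted from \cite[Section~7.2]{Lee}.

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:Kq} classifies the calculi and Laplacians on $K_q$. Section~\ref{sec:qL} treats spectra, heat semigroups and classical limits.

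All vector spaces are complex unless stated otherwise, and $V'$ is the dual of $V$. Sesquilinear maps are conjugate linear in the first variable. We use Sweedler's notation $\Delta(a)=a_{(1)}\otimes a_{(2)}$. An element of an algebra $A$ is identified with the operator of left multiplication by it, so that $A\subseteq\End(A)$. Thus $aLb$ is a composition of three operators, whereas $L(b)$ is the value of $L$ at $b$.

\section{CQGs and FODCs}\label{sec:prelim}

\subsection{CQGs}

Let $(A,\Delta,\epsilon,S)$ be the Hopf $*$-algebra of a CQG, with Haar state $h$, and write $A^+=\Ker\epsilon$. We recall the Peter--Weyl theory \cite[Chapter~3]{Tim}. The formula $h(f^*g)$ defines an inner product on $A$. The space $A$ is the orthogonal direct sum of the finite-dimensional subcoalgebras $A_\mu$ spanned by the entries of the irreducible unitary corepresentations $u^\mu$, with $A_0=\C1$. Both $S$ and $*$ map $A_\mu$ onto $A_{\bar\mu}$, where $\bar\mu$ is the conjugate class.

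An operator $L$ is \emph{diagonal} if it acts on each $A_\mu$ by a scalar $C(\mu)$. The functional $\phi=\epsilon L$ then satisfies $\phi(u^\mu_{ij})=C(\mu)\delta_{ij}$. The functionals of this form are exactly the central elements of the convolution algebra $A'\cong\prod_\mu M_{n_\mu}(\C)$, and we call the $C(\mu)$ the eigenvalues of $\phi$ as well. Checking on each $A_\mu$ gives
\begin{equation}\label{eq:diag}
L=(\id\otimes\phi)\Delta,\qquad \Delta L=(\id\otimes L)\Delta=(L\otimes\id)\Delta,\qquad hL=\phi(1)h .
\end{equation}
Suppose that the eigenvalues are real. Then $L$ is symmetric. The operator $\bar L(f)=L(f^*)^*$ acts on $A_\mu$ by $C(\bar\mu)$, and so does $S^{-1}LS$. Hence $L$ commutes with $S$ if and only if $\bar L=L$.

\subsection{Bicovariant FODCs}\label{sub:FODC}

The following definitions and facts are from \cite[Sections~1--2]{Wor}. An \emph{FODC} is an $A$-bimodule $\Omega$ with a derivation $d:A\to\Omega$ such that the elements $a\,db$ span $\Omega$. It is \emph{bicovariant} if both maps
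\[
a\,db\mapsto a_{(1)}b_{(1)}\otimes a_{(2)}\,db_{(2)},\qquad
a\,db\mapsto a_{(1)}\,db_{(1)}\otimes a_{(2)}b_{(2)}
\]
are well defined. They are then commuting coactions and bimodule maps. It is a \emph{$*$-FODC} if it has an involution with $(a\,db)^*=d(b^*)a^*$. The coactions automatically preserve such an involution.

Let $\Omega$ be bicovariant, and let $\inv\Omega$ be its space of left-invariant elements. The map $Q(x)=S(x_{(1)})\,dx_{(2)}$ sends $A^+$ onto $\inv\Omega$. Multiplication identifies $\Omega$ with $\inv\Omega\otimes A$ and with $A\otimes\inv\Omega$. The \emph{dimension} of $\Omega$ is $\dim\inv\Omega$.

The assignment $\Omega\mapsto R=A^+\cap\Ker Q$ is a bijection from isomorphism classes of bicovariant FODCs onto the right ideals $R\subseteq A^+$ of $A$ that are invariant under $\ad(x)=x_{(2)}\otimes S(x_{(1)})x_{(3)}$. The $*$-FODCs correspond to the ideals with $S(R)^*\subseteq R$.

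Following \cite{Lee}, an $A$-valued sesquilinear form on $\Omega$ is \emph{strongly nondegenerate} if $\la\omega f,\eta g\ra=f^*\la\omega,\eta\ra g$ and its restriction to $\inv\Omega$ is scalar-valued and nondegenerate. We use the same term for a pairing between two calculi.

\section{Main construction}\label{sec:main}

\subsection{The FODC of a diagonal operator}

For a central functional $\phi$, put
\[
R_\phi=\{x\in A^+\mid \phi(xy)=0\text{ for all }y\in A^+\}.
\]

\begin{thm}[{\cite[Theorem~5.2.4]{Lee}}]\label{thm:main}
Let $L$ be a diagonal operator with real eigenvalues that commutes with $S$ and satisfies $L(1)=0$, and let $\phi=\epsilon L$. Then $R_\phi$ is the right ideal of a bicovariant $*$-FODC $(\Omega_L,d)$. The formula
\begin{equation}\label{eq:form}
\la Q(x)f,Q(y)g\ra=-\tfrac12\,\phi\big(S(x)^*S(y)\big)\,f^*g\qquad(x,y\in A^+,\ f,g\in A)
\end{equation}
defines a strongly nondegenerate form on $\Omega_L$, and
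\begin{equation}\label{eq:lap}
h\big(f^*L(g)\big)=h\big(\la df,dg\ra\big)\qquad(f,g\in A).
\end{equation}
If $L$ is not assumed to commute with $S$, the same holds with two changes: \eqref{eq:form} pairs $\Omega_L$ with $\Omega_{\bar L}$, and $\frac12(L+\bar L)$ replaces $L$ in \eqref{eq:lap}.
\end{thm}

The last sentence is the extension given in \cite[Remark~5.2.11]{Lee}.

Let $L$ be any diagonal operator. In the $A$-bimodule $\End(A)/A$, define
\[
df=[L,f]+A,\qquad \Omega_L=\Span\{a\,db\mid a,b\in A\}.
\]
Since $d$ is a derivation, $\Omega_L$ is a subbimodule, and $(\Omega_L,d)$ is an FODC. We call it the FODC \emph{induced} by $L$, or by $\phi=\epsilon L$.

\begin{prop}\label{prop:bicov}
The FODC $\Omega_L$ is bicovariant, and its right ideal is $R_\phi$.
\end{prop}

\begin{proof}
Suppose that $\sum a_i\,db_i=0$, that is, $\sum a_i[L,b_i]=c$ for some $c\in A$. Consider
\[
T=\sum\Delta(a_i)\,[\id\otimes L,\Delta(b_i)]=\sum a_{i(1)}b_{i(1)}\otimes a_{i(2)}[L,b_{i(2)}]
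\]
in $A\otimes\End(A)\subseteq\End(A\otimes A)$. By \eqref{eq:diag}, $T(\Delta(g))=\Delta(c)\Delta(g)$ for all $g$. Both $T$ and $\Delta(c)$ commute with right multiplication by $A\otimes1$, and $\Delta(A)(A\otimes1)$ spans $A\otimes A$. Hence $T=\Delta(c)\in A\otimes A$. So $T$ vanishes in $A\otimes(\End(A)/A)$, which says that the left coaction is well defined. The right coaction is treated in the same way, using $L\otimes\id$ and $\Delta(A)(1\otimes A)$.

For $x\in A^+$, the element $Q(x)$ is the class of the operator
\[
S(x_{(1)})Lx_{(2)}:\ g\longmapsto g_{(1)}\phi(xg_{(2)}).
\]
This operator belongs to $A$ if and only if it is multiplication by its value $\phi(x)$ at $1$. That happens if and only if $\phi(xg)=\phi(x)\epsilon(g)$ for all $g$, which means $x\in R_\phi$.
\end{proof}

\subsection{Proof of the main theorem}

Let $\Omega_u\subseteq A\otimes A$ be the kernel of the multiplication map. The formula
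\[
p_L\Big(\sum a_i\otimes b_i\Big)=\sum a_iLb_i+A=\sum a_i\,db_i
\]
defines a surjective bimodule map $p_L:\Omega_u\to\Omega_L$. It sends $1\otimes f-f\otimes1$ to $df$, and $S(x_{(1)})\otimes x_{(2)}$ to $Q(x)$ for $x\in A^+$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the general version, which contains the first as the case $\bar L=L$.

\emph{The involution.} As $L$ is symmetric, $T=\sum a_iLb_i$ has the adjoint $T^\dagger=\sum b_i^*La_i^*$. Since $a^\dagger=a^*$ for $a\in A$, we have $T\in A$ if and only if $T^\dagger\in A$. So $(T+A)^*=-T^\dagger+A$ is a well-defined involution of $\Omega_L$, and $(a\,db)^*=d(b^*)a^*$.

\emph{The form.} Define a sesquilinear map on $\Omega_u\times\Omega_u$ by restricting
\begin{equation}\label{eq:beta}
\beta_L(a\otimes b,\,c\otimes e)=-\tfrac12\,b^*L(a^*c)\,e .
\end{equation}
For $\xi=\sum a_i\otimes b_i\in\Omega_u$ and $T=\sum a_iLb_i$, this reads
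\[
\beta_L\Big(\xi,\sum c_j\otimes e_j\Big)=-\tfrac12\sum T^\dagger(c_j)\,e_j .
\]
If $T\in A$, the right side vanishes because $\sum c_je_j=0$. Conversely, if it vanishes on every $g\otimes1-1\otimes g$, then $T^\dagger(g)=T^\dagger(1)g$ for all $g$, so $T\in A$. Thus the left kernel of $\beta_L$ is $\Ker p_L$. Since $\beta_L(\xi,\eta)^*=\beta_{\bar L}(\eta,\xi)$, its right kernel is $\Ker p_{\bar L}$. Therefore $\beta_L$ descends to a nondegenerate pairing $\la\cdot,\cdot\ra:\Omega_L\times\Omega_{\bar L}\to A$, and $\la\omega f,\eta g\ra=f^*\la\omega,\eta\ra g$.

For $x,y\in A^+$, the identity $L=(\id\otimes\phi)\Delta$ gives
\begin{align*}
-2\la Q(x),Q(y)\ra&=x_{(2)}^*\,L\big(S(x_{(1)})^*S(y_{(1)})\big)\,y_{(2)}\\
&=\big(S(x_{(2)})x_{(3)}\big)^*S(y_{(2)})y_{(3)}\;\phi\big(S(x_{(1)})^*S(y_{(1)})\big)=\phi\big(S(x)^*S(y)\big).
\end{align*}
This proves \eqref{eq:form}. The invariant elements generate both calculi as right modules, so the pairing stays nondegenerate when restricted to them.

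\emph{The Laplacian.} By \eqref{eq:beta} and $L(1)=0$,
\[
2\la df,dg\ra=f^*L(g)+\bar L(f)^*g-L(f^*g).
\]
Apply $h$. Since $hL=0$ and $\bar L$ is symmetric, we obtain $2h(\la df,dg\ra)=h\big(f^*(L+\bar L)(g)\big)$.
\end{proof}

\begin{ex}
On a compact Lie group, let $L=-\sum X_j^2$, where $(X_j)$ is an orthonormal basis of the Lie algebra for an invariant inner product. Then $df$ is the class of $-2\sum(X_jf)X_j$, and $\la df,dg\ra=\sum\overline{X_jf}\,X_jg$. So we recover the classical calculus with its metric.
\end{ex}

\section{FODCs and Laplacians on \texorpdfstring{$K_q$}{Kq}}\label{sec:Kq}

\subsection{The \texorpdfstring{$q$}{q}-deformation}\label{sub:Kq}

Let $K$ be a simply connected compact semisimple Lie group with complexified Lie algebra $\gf$, and let $0<q<1$. We write $\Pbf\supseteq\Qbf$ for the weight and root lattices, $\Pbf^+$ for the dominant weights, $\alpha_i$ for the simple roots, $\varpi_i$ for the fundamental weights, and $\rho=\sum\varpi_i$. The Weyl group is $W$, its longest element is $w_0$, and $(\cdot,\cdot)$ is induced by the Killing form.

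We use the conventions of \cite{VY}. The algebra $U=U_q(\gf)$ has generators $E_i,F_i,K_\lambda$ $(\lambda\in\Pbf)$. With $K_i=K_{\alpha_i}$, its coproduct is
\[
\hat\Delta K_\lambda=K_\lambda\otimes K_\lambda,\quad \hat\Delta E_i=E_i\otimes K_i+1\otimes E_i,\quad \hat\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,
\]
and $\hat S^2(X)=K_{2\rho}XK_{-2\rho}$. The irreducible representation $(\pi_\mu,V(\mu))$ of highest weight $\mu\in\Pbf^+$ has dimension $n_\mu$ and the classical weight multiplicities, and $\bar\mu=-w_0\mu$.

From now on, $A=\bigoplus A_\lambda$ with $A_\lambda=\End(V(\lambda))'$ is the function algebra of $K_q$, so that $U\subseteq A'$. We take $u^\lambda$ in an orthonormal weight basis starting with a highest weight vector, and put $a_\lambda=u^\lambda_{11}$. Then $a_\lambda a_\mu=a_{\lambda+\mu}$.

The algebra $U$ acts from the right on itself by $Y\leftarrow X=\hat S(X_{(1)})YX_{(2)}$, and on each $\End V(\mu)$ by the same formula. Explicitly,
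\begin{equation}\label{eq:adj}
\begin{gathered}
Y\leftarrow K_\lambda=K_{-\lambda}YK_\lambda,\qquad
Y\leftarrow E_i=YE_i-E_i\,(Y\leftarrow K_i),\\
Y\leftarrow F_i=(Y\leftarrow K_i^{-1})\,K_iF_i-K_iF_i\,Y .
\end{gathered}
\end{equation}
It acts on $A$ by $(Y,f\leftarrow X)=(X_{(1)}Y\hat S(X_{(2)}),f)$, that is, by $f\leftarrow X=(\id\otimes\hat S(X))\ad(f)$. We call a subspace \emph{stable} if it is a submodule for $\leftarrow$. In $A$, stable therefore means $\ad$-invariant. A functional $\phi\in A'$ is central if and only if it commutes with $U$, and this holds if and only if $\phi(f\leftarrow X)=\hat\epsilon(X)\phi(f)$ for all $f$ and $X$.

We need three standard facts.
\begin{enumerate}[label=Q\arabic*.]
\item For a character $\sigma:\Pbf\to\C^\times$ with $\sigma(\alpha_i)=\pm1$, let $\theta_\sigma$ be the automorphism $K_\lambda\mapsto\sigma(\lambda)K_\lambda$, $E_i\mapsto E_i$, $F_i\mapsto\sigma(\alpha_i)F_i$ of $U$. Every finite-dimensional representation of $U$ is a direct sum of representations $\pi_\mu\theta_\sigma$ \cite[Corollary~3.100]{VY}.
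\item Let $\Rcal$ be the universal $R$-matrix. The maps $l^+(f)=(\id\otimes f)(\Rcal)$ and $l^-(f)=(f\otimes\id)(\Rcal^{-1})$ are Hopf algebra homomorphisms $A\to U$. The map
\[
J(f)=\hat Sl^+(f_{(1)})\,l^-(f_{(2)})=(\id\otimes f)\big((\Rcal_{21}\Rcal)^{-1}\big)
\]
is injective and commutes with $\leftarrow$. Moreover, $J(a_\lambda)=K_{-2\lambda}$ and $J(A_\lambda)=K_{-2\lambda}\leftarrow U$. See \cite{JL,Cal} and \cite[Theorem~3.113]{VY}, where this is phrased for $I=\hat SJS^{-1}$.
\item With $c(\lambda)=(\lambda,\lambda+2\rho)$, the operator $\Rcal_{21}\Rcal$ acts on the $V(\nu)$-isotypic part of $V(\mu)\otimes V(\lambda)$ by $q^{c(\nu)-c(\mu)-c(\lambda)}$ \cite{Dri}.
\end{enumerate}

\subsection{Invariant right ideals}\label{sub:ideals}

Let $\Zcal=\Hom(\Pbf/\Qbf,\C^\times)$, which is the center of $K$. For $(\zeta,\mu)\in\Zcal\times\Pbf^+$, define a linear map
\[
J_{\zeta,\mu}:A\to\End V(\mu),\qquad J_{\zeta,\mu}(f)=\zeta(\lambda)\,\pi_\mu(J(f))\quad(f\in A_\lambda).
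\]
It commutes with $\leftarrow$. For the index $o=(1,0)$ we have $J_o=\epsilon$. For a finite set $\Lambda\subseteq\Zcal\times\Pbf^+$, let $J_\Lambda$ be the direct sum of the corresponding maps. It takes values in $M_\Lambda=\bigoplus_{(\zeta,\mu)\in\Lambda}\End V(\mu)$.

\begin{prop}\label{prop:ideals}
Each $J_\Lambda$ is surjective. The assignment $\Lambda\mapsto\Ker J_\Lambda$ is a bijection onto the stable right ideals of finite codimension in $A$, and $\Ker J_\Lambda\subseteq\Ker J_{\Lambda'}$ if and only if $\Lambda'\subseteq\Lambda$.
\end{prop}

The proof takes place in $B=J(A)$. Put $k=K_{-2\rho}\in B$.

\begin{lem}\label{lem:B}
The space $B$ is a subalgebra of $U$, and $J$ carries the stable right ideals of $A$ bijectively onto the stable two-sided ideals of $B$.
\end{lem}

\begin{proof}
By Q2,
\begin{equation}\label{eq:mult}
J(fg)=\hat Sl^+(g_{(1)})\,J(f)\,l^-(g_{(2)})=\big(J(f)\leftarrow l^+(g_{(1)})\big)\,J(g_{(2)}).
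\end{equation}
It follows that $J(f)J(g)=J\big((f\leftarrow l^+(Sg_{(1)}))\,g_{(2)}\big)$. So $B$ is a subalgebra, and the stable right ideals of $A$ and $B$ correspond. These are two-sided in $B$. Indeed, $YX=\big(X\leftarrow\hat S^{-1}(Y_{(2)})\big)Y_{(1)}$ for all $X,Y\in U$, and
\[
\hat\Delta J(g)=J(g_{(2)})\otimes\hat Sl^+(g_{(1)})l^-(g_{(3)})\in B\otimes U.\qedhere
\]
\end{proof}

By \eqref{eq:adj}, the elements $k\leftarrow E_i$ and $k\leftarrow F_i$ are nonzero multiples of $kE_i$ and $kK_iF_i$ (see also \cite{LV}). Conjugation by $k$ is the action of $K_{2\rho}$, which preserves $B$. Hence
\begin{equation}\label{eq:k}
kE_i\in B,\qquad kK_iF_i\in B,\qquad kB=Bk .
\end{equation}

\begin{lem}\label{lem:inv}
If $N$ is a stable ideal of finite codimension in $B$, then $k$ is invertible in $B/N$.
\end{lem}

\begin{proof}
The decreasing sequence of ideals $k^nB+N$ is eventually equal to some $N_\infty$. By \eqref{eq:adj} and \eqref{eq:k}, each generator of $U$ maps $k^{n+1}B$ into $k^nB$. So $N_\infty$ is stable. For large $n$ it contains $k^n$, and hence $k^n\leftarrow U=J(A_{n\rho})$. By Lemma~\ref{lem:B}, $J^{-1}(N_\infty)$ is a right ideal of $A$, so it contains $\sum_ju^{n\rho}_{1j}S(u^{n\rho}_{j1})=1$. Thus $kB+N=B$. Since $B/N$ is finite-dimensional, $k$ is invertible in it.
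\end{proof}

\begin{lem}\label{lem:rep}
The maps $J_{\zeta,\mu}J^{-1}$ are pairwise inequivalent irreducible representations of $B$. Every finite-dimensional representation $\pi$ of $B$ with $\pi(k)$ invertible is a direct sum of such representations.
\end{lem}

\begin{proof}
By \eqref{eq:k}, $U_0=\bigcup_nk^{-n}B$ is a subalgebra of $U$ containing $E_i$, $K_iF_i$ and all $K_{2\lambda}$, $\lambda\in\Pbf$. These elements generate $U_0$, because the algebra they generate is stable by \eqref{eq:adj}, and therefore contains $B$ by Q2. A representation $\pi$ as in the statement extends to $U_0$ by $\pi(k^{-n}b)=\pi(k)^{-n}\pi(b)$. As $\pi(k)^{-1}$ is a polynomial in $\pi(k)$, the extension has the same image and the same intertwiners as $\pi$.

The automorphism $\theta_\sigma$ fixes $E_i$ and $K_iF_i$, so it commutes with $\leftarrow$ by \eqref{eq:adj}. It therefore acts on $J(A_\lambda)$ by $\sigma(\lambda)^{-2}$. Consequently,
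\[
\pi_\mu\theta_\sigma|_B=J_{\zeta,\mu}J^{-1},\qquad\zeta=\sigma^{-2},
\]
and every $\zeta\in\Zcal$ arises in this way because $\Pbf$ is free abelian. The image of $U_0$ under $\pi_\mu\theta_\sigma$ contains the weight projections, which are polynomials in the images of the $K_{2\lambda}$. So it contains $\pi_\mu(U)=\End V(\mu)$. On the line killed by all $E_i$, the element $K_{-2\lambda}$ acts by $\zeta(\lambda)q^{-2(\lambda,\mu)}$. Phase and modulus determine $\zeta$ and $\mu$, which proves the first assertion.

For the second, Q1 shows that it suffices to extend $\pi$ from $U_0$ to $U$. Choose a ray from $0$ that misses the spectra of all $\pi(K_{2\varpi_j})$, and a holomorphic square root on its complement. Put $\tilde K_{\varpi_j}=\sqrt{\pi(K_{2\varpi_j})}$. These operators commute, so we can define $\tilde K_\lambda$ multiplicatively, and $\tilde K_{2\lambda}=\pi(K_{2\lambda})$. Set
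\[
\tilde E_i=\pi(E_i),\qquad \tilde F_i=\tilde K_{-\alpha_i}\,\pi(K_iF_i).
\]
Since $\sqrt{tz}=\sqrt t\sqrt z$ for $t>0$, a relation $TX=tXT$ with $T=\pi(K_{2\varpi_j})$ implies $\sqrt T\,X=\sqrt t\,X\sqrt T$. Hence the $\tilde K_\lambda$ satisfy the defining commutation rules with $\tilde E_i$ and $\tilde F_i$. Given these rules, each remaining defining relation of $U$, multiplied by a suitable $K_\lambda$, is equivalent to a relation among the elements $E_i$, $K_iF_i$ and $K_{2\alpha_i}$ of $U_0$. Such a relation is respected by $\pi$. We thus get a representation of $U$ that agrees with $\pi$ on the generators of $U_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ideals}]
Lemma~\ref{lem:rep} and the density theorem show that each $J_\Lambda$ is surjective. The assertion about inclusions follows by comparing the codimensions for $\Lambda$ and $\Lambda\cup\Lambda'$. By Lemma~\ref{lem:B}, $\Ker J_\Lambda$ is a stable right ideal.

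Conversely, let $R$ be a stable right ideal of finite codimension. By Lemmas~\ref{lem:B}--\ref{lem:rep}, the left regular representation of $B/J(R)$ is a direct sum of representations $J_{\zeta,\mu}J^{-1}$. Its kernel in $B$ is $J(R)$, so $R=\Ker J_\Lambda$, where $\Lambda$ is the set of indices that occur.
\end{proof}

\subsection{Central functionals and Laplacians}

For a finite set $\Lambda$ with $o\notin\Lambda$, let $\Omega_\Lambda$ be the bicovariant FODC with right ideal $\Ker J_{\Lambda\cup\{o\}}$. Since $J_\Lambda$ maps $A^+$ onto $M_\Lambda$ with this kernel, we may identify
\begin{equation}\label{eq:model}
\Omega_\Lambda=A\otimes M_\Lambda,\qquad Q(f)=J_\Lambda(f)-\epsilon(f)1,\qquad df=f_{(1)}\otimes Q(f_{(2)}).
\end{equation}

The $\leftarrow$-invariant functionals on $\End V(\mu)$ are the multiples of the quantum trace $T\mapsto\Tr(\pi_\mu(K_{-2\rho})T)$. Indeed, the formula for $\hat S^2$ shows that $T\mapsto\Tr(D\pi_\mu(K_{-2\rho})T)$ is invariant exactly when $D$ commutes with $\pi_\mu(U)$. Hence
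\[
z_{\zeta,\mu}(f)=\Tr\big(\pi_\mu(K_{-2\rho})\,J_{\zeta,\mu}(f)\big)
\]
is a central functional. Evaluating at $a_\lambda$ shows that its eigenvalue at $\lambda$ is
\begin{equation}\label{eq:eig}
\zeta(\lambda)\sum_\nu\dim V(\mu)_\nu\;q^{-2(\lambda+\rho,\nu)} .
\end{equation}
So $z_{\zeta,\mu}$ is the twisted quantum Casimir element written $K_\zeta z_\mu$ in \cite{Lee}.

The dual Hopf algebra $A^\circ$ consists of the functionals that vanish on some ideal of finite codimension. Equivalently, they vanish on some right ideal $R$ of finite codimension, since $R$ contains the annihilator of $A/R$. As $U\subseteq A^\circ$, the center of $A^\circ$ consists of the central functionals lying in $A^\circ$.

\begin{thm}[{\cite[Theorems~7.2.1, 8.1.3, 8.2.1, 8.3.1 and 8.3.2]{Lee}}]\label{thm:Kq}
\leavevmode
\begin{enumerate}
\item Every finite-dimensional bicovariant FODC on $K_q$ is isomorphic to exactly one $\Omega_\Lambda$. Its dimension is $\sum_{(\zeta,\mu)\in\Lambda}n_\mu^2$.
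\item A central functional induces a finite-dimensional FODC if and only if it lies in $A^\circ$. The $z_{\zeta,\mu}$ form a basis of the center of $A^\circ$.
\item The functional $\phi=\sum c_{\zeta,\mu}z_{\zeta,\mu}$ induces $\Omega_\Lambda$, where $\Lambda=\{p\ne o\mid c_p\ne0\}$. Its eigenvalues are real if and only if $c_{\zeta^{-1},\mu}=\overline{c_{\zeta,\mu}}$ for all $(\zeta,\mu)$. Its operator commutes with $S$ if and only if $c_{\zeta^{-1},\bar\mu}=c_{\zeta,\mu}$ for all $(\zeta,\mu)$.
\item $\Omega_\Lambda$ is a $*$-FODC if and only if $\Lambda$ is invariant under $(\zeta,\mu)\mapsto(\zeta^{-1},\mu)$. In that case it is induced by an operator $L$ with real eigenvalues and $L(1)=0$, so Theorem~\ref{thm:main} applies. One can choose $L$ to commute with $S$ if and only if $\Lambda$ is also invariant under $(\zeta,\mu)\mapsto(\zeta,\bar\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
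(1) This is Proposition~\ref{prop:ideals} for the ideals contained in $A^+=\Ker J_o$.

(2) The $z_{\zeta,\mu}$ lie in $A^\circ$ and are linearly independent, by Proposition~\ref{prop:ideals}. If a central $\phi$ vanishes on an ideal of finite codimension, then $R_\phi$ contains the intersection of that ideal with $A^+$. So the induced FODC is finite-dimensional.

Conversely, suppose that $R_\phi$ has finite codimension. It is stable by Proposition~\ref{prop:bicov}. Hence $R_\phi\cap\Ker\phi=\{x\in A^+\mid\phi(xA)=0\}$ is a stable right ideal of finite codimension, and so equals some $\Ker J_\Gamma$. Thus $\phi$ factors through an invariant functional on $M_\Gamma$, and is a combination of the $z_{\zeta,\mu}$.

(3) Let $\Gamma=\Lambda\cup\{o\}$. The functional $\phi$ kills the right ideal $\Ker J_\Gamma\subseteq A^+$, which is therefore contained in $R_\phi$. So $R_\phi=\Ker J_{\Gamma'}$ with $o\in\Gamma'\subseteq\Gamma$.

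Given $p=(\zeta,\mu)\in\Lambda$, choose $f$ such that $J_\Gamma(f)$ is the unit $e_p$ of the block $p$. Then $f\in A^+$. Since $e_p$ is $\leftarrow$-invariant, \eqref{eq:mult} gives $J_\Gamma(f^2)=e_pJ_\Gamma(f)=e_p$. Hence $\phi(f^2)=c_p\Tr\pi_\mu(K_{-2\rho})\ne0$. So $f\notin R_\phi$, which forces $p\in\Gamma'$. Thus $\Gamma'=\Gamma$.

Complex conjugation of \eqref{eq:eig} replaces $(\zeta,\mu)$ by $(\zeta^{-1},\mu)$. The substitution $\lambda\mapsto\bar\lambda$ replaces it by $(\zeta^{-1},\bar\mu)$, because $-w_0\rho=\rho$ and $\bar\lambda\equiv-\lambda$ modulo $\Qbf$. This gives the other two assertions.

(4) Let $\phi=\sum_{p\in\Lambda}(z_p-z_p(1)\epsilon)$, which induces $\Omega_\Lambda$ and kills $1$. The map $x\mapsto S(x)^*$ is a conjugate-linear multiplicative involution sending $u^\lambda_{ij}$ to $u^\lambda_{ji}$. It therefore carries $R_\phi$ onto $R_{\phi^*}$, where $\phi^*$ has the conjugate eigenvalues. All assertions now follow from (1), (3) and the criterion in Section~\ref{sub:FODC}.
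\end{proof}

\section{The \texorpdfstring{$q$}{q}-deformed Laplacians}\label{sec:qL}

\subsection{Spectrum and heat semigroup}

Fix distinct weights $\mu_1,\dots,\mu_m\in\Pbf^+$ and numbers $t_1,\dots,t_m>0$. Assume that $\bigoplus_lV(\mu_l)$ is a faithful $\gf$-module, and that the set of pairs $(\mu_l,t_l)$ is invariant under $(\mu,t)\mapsto(\bar\mu,t)$. Lee's \emph{$q$-deformed Laplacian} is the diagonal operator $L_q$ with functional
\[
\phi_q=\frac2{(q^{-1}-q)^2}\sum_lt_l\big(z_{1,\mu_l}-z_{1,\mu_l}(1)\epsilon\big).
\]
By Theorem~\ref{thm:Kq}(3), it satisfies all the hypotheses of Theorem~\ref{thm:main}.

The function $w(\nu)=\sum_lt_l\dim V(\mu_l)_\nu$ is even and $W$-invariant. By faithfulness, its support spans the real span $E$ of $\Pbf$. Write $q=e^\tau$, and let $[s]_q=\sinh(\tau s)/\sinh\tau$ and $[s]_1=s$. Since $w$ is even, \eqref{eq:eig} shows that the eigenvalues of $L_q$ are
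\begin{equation}\label{eq:Cq}
C_q(\lambda)=G_q(\lambda+\rho)-G_q(\rho),\qquad G_q(x)=\sum_\nu w(\nu)\,[(x,\nu)]_q^2\quad(x\in E).
\end{equation}
We use the same formula to define $C_1$.

\begin{thm}\label{thm:qL}
\leavevmode
\begin{enumerate}
\item As $q\to1$, $C_q(\lambda)$ tends to $C_1(\lambda)$, which is the eigenvalue at $\lambda$ of the Laplacian of a bi-invariant metric on $K$.
\item For all $\lambda\in\Pbf^+$, we have $C_q(\lambda)\ge(\tau/\sinh\tau)^2\,C_1(\lambda)$. Hence the closure of $L_q$ on $L^2(K_q)$ is a nonnegative self-adjoint operator with kernel $\C1$, and its spectrum consists of eigenvalues of finite multiplicity tending to infinity.
\item The maps $e^{-tL_q}$, $t\ge0$, are not all positive, so they do not form a quantum Markov semigroup. The form $h(\la\cdot,\cdot\ra)$ on $\Omega_{L_q}$ is indefinite.
\end{enumerate}
\end{thm}

The nonnegativity in (2) is the answer to \cite[Question~9.4.2]{Lee}. The convergence, the discreteness and the assertions on the Markov property and indefiniteness are due to Lee \cite[Sections~8.3 and 9.1--9.3]{Lee}.

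\begin{proof}
(1) The convergence is clear from \eqref{eq:Cq}. The quadratic form $G_1$ is positive definite and $W$-invariant. Hence $G_1(x)=\sum_sb_s(x_s,x_s)$ with $b_s>0$, where $x_s$ is the component of $x$ in the $s$-th simple factor. So $C_1(\lambda)=\sum_sb_s(\lambda_s,\lambda_s+2\rho_s)$. This is the Casimir eigenvalue for the metric that is $-b_s^{-1}$ times the Killing form on the $s$-th factor.

(2) The function $\sinh^2s-s^2$ is convex. So $G=G_q-(\tau/\sinh\tau)^2G_1$ is convex and $W$-invariant. The $i$-th simple reflection sends $\rho$ to $\rho-\alpha_i$, whence
\[
G(\rho)=G(\rho-\alpha_i)\ge G(\rho)-(\nabla G(\rho),\alpha_i).
\]
Thus $(\nabla G(\rho),\alpha_i)\ge0$ for all $i$. A dominant $\lambda$ is a nonnegative real combination of simple roots, so
\[
G(\lambda+\rho)-G(\rho)\ge(\nabla G(\rho),\lambda)\ge0 .
\]
This is the stated inequality. The rest follows because $C_1(\lambda)\ge G_1(\lambda)$ and the $A_\lambda$ are finite-dimensional and mutually orthogonal.

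(3) Suppose that $\phi_q(x^*x)\le0$ for all $x\in A^+$. Let $u=u^\lambda$ and $a=a_\lambda=u_{11}$. Unitarity of $u$ gives the following version of the familiar identity $3-4\cos s+\cos2s=2(1-\cos s)^2$:
\[
6-4(a+a^*)+a^2+(a^*)^2=(2-a-a^*)^2+\sum_{j\ne1}\big(u_{1j}u_{1j}^*+u_{j1}^*u_{j1}\big).
\]
Each term on the right has the form $x^*x$ with $x\in A^+$. Since $a^2=a_{2\lambda}$ and $\bar L_q=L_q$, applying $\phi_q$ yields $C_q(2\lambda)\le4C_q(\lambda)$ for every $\lambda$. But for $\lambda\ne0$, the sequence $C_q(n\lambda)$ grows exponentially in $n$ by \eqref{eq:Cq}. This contradicts $C_q(2^r\lambda)\le4^rC_q(\lambda)$.

So $\phi_q(x^*x)>0$ for some $x\in A^+$. The function $t\mapsto\epsilon\big(e^{-tL_q}(x^*x)\big)$ vanishes at $0$ and has negative derivative there. Hence $e^{-tL_q}$ is not positive for small $t>0$. Finally, $\omega=Q(S^{-1}x)$ satisfies $\la\omega,\omega\ra<0$ by \eqref{eq:form}, whereas $h(\la da_\lambda,da_\lambda\ra)>0$ for $\lambda\ne0$ by \eqref{eq:lap} and (2).
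\end{proof}

\subsection{The \texorpdfstring{$q\to1$}{q to 1} limit of FODCs}

For each $\lambda$, realize the representations $\pi^q_\lambda$, $0<q\le1$, on a single weight-graded space $V(\lambda)$. Here $\pi^1_\lambda$ is the representation of $\gf$. We require that $\pi^q_\lambda(E_i)$ and $\pi^q_\lambda(F_i)$ tend to the classical Chevalley generators as $q\to1$. Specializing Lusztig's integral form gives such a realization, with matrix entries that are Laurent polynomials in a fractional power of $q$ (see \cite{Lus} and \cite[Chapter~3]{VY}).

The coalgebra $A=\bigoplus_\lambda\End(V(\lambda))'$ is then independent of $q$. Let $\Lambda=\{(1,\mu_1),\dots,(1,\mu_m)\}$, where the $\mu_l$ are any distinct nonzero dominant weights. By \eqref{eq:model}, the differentials $d_q$ of $\Omega_\Lambda$ all take values in the fixed space $A\otimes M_\Lambda$. Let $(X_a)$ and $(X^a)$ be bases of $\gf$ that are dual under the Killing form. The classical differential is $d_1f=\sum_aX_af\otimes X^a$.

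\begin{thm}[{\cite[Theorem~10.3.1]{Lee}}]\label{thm:limit}
For every $f\in A$,
\[
\lim_{q\to1}\frac{d_qf}{q^{-1}-q}=\Big(\id\otimes\bigoplus_l\pi^1_{\mu_l}\Big)\,d_1f .
\]
\end{thm}

\begin{proof}
We may treat one weight $\mu=\mu_l$ at a time and assume that $f\in A_\lambda$. Let $P^q_\nu$ be the isotypic projections of $V(\mu)\otimes V(\lambda)$. We first show that $P^q_\nu\to P^1_\nu$.

On the tensor product, $E_i$ and $F_i$ converge to their classical counterparts. The highest weight vectors of weight $\nu$ form the kernel of a convergent family of matrices. The dimension of this kernel is independent of $q\in(0,1]$, because it is determined by weight multiplicities. So the kernel has a basis converging to a basis at $q=1$. Apply to these vectors fixed monomials in the $F_i$ that produce a basis of the tensor product at $q=1$. For $q$ near $1$, we obtain a convergent basis adapted to the isotypic decomposition. Hence the projections converge.

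Put $\gamma_\nu=c(\nu)-c(\mu)-c(\lambda)$. By \eqref{eq:model}, Q2 and Q3,
\[
\frac{Q(f)}{q^{-1}-q}=(\id\otimes f)\sum_\nu\frac{q^{-\gamma_\nu}-1}{q^{-1}-q}\,P^q_\nu\ \longrightarrow\ (\id\otimes f)\sum_\nu\frac{\gamma_\nu}2\,P^1_\nu .
\]
The Casimir element $\sum_aX^aX_a$ acts on $V(\nu)$ by $c(\nu)$. Expanding its coproduct shows that the last sum is $\sum_a\pi^1_\mu(X^a)\otimes\pi^1_\lambda(X_a)$. So the limit is $\sum_a(X_a,f)\,\pi^1_\mu(X^a)$, and the theorem follows from $d_qf=f_{(1)}\otimes Q(f_{(2)})$.
\end{proof}

\begin{rmk}
In \cite{Lee}, the space $\inv\Omega_\Lambda$ is identified with $M_\Lambda$ by means of $q$-dependent orthonormal bases that converge as $q\to1$. This changes \eqref{eq:model} by a conjugation tending to the identity, so the limit is the same.
\end{rmk}

\end{document}
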